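# A short proof of Rydholm's realisation of the affine type A preprojective algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rydholm showed that the cyclic plumbing of $n+1$ copies of $T^*S^2$, stopped along one Legendrian circle, has derived partially wrapped Fukaya category $D^b(\Pi(\tilde A_n))$. We give a short proof. Drawn on a grid, the handle diagram is a subset of the stop of a product of two surfaces. The Künneth formula and stop removal then reduce the computation to a $2\times2$ matrix. The proof uses no Legendrian surgery formula, Chekanov–Eliashberg algebra or microlocal sheaf. It also avoids an unproved comparison on which the original proof depends.

## 1. The theorem and what is new

Fix a field $k$ and an integer $n\ge1$. Put $N=n+1$ and read the index $i$ modulo $N$. The preprojective algebra $\Pi=\Pi(\tilde A_n)$ has arrows $a_i:i\to i+1$ and $b_i:i+1\to i$, and relations $b_ia_i=a_{i-1}b_{i-1}$. Exchanging $a$ and $b$ identifies $\Pi$ with its opposite, so left and right modules are interchangeable.

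Let $W=T^*S^1\times\mathbb C$, the completed ball with one 1-handle. As usual, draw fronts in a standard neighbourhood $J^1S^1$ of $S^1\times\{\mathrm{pt}\}\subset\partial_\infty W$.

Let $\Lambda=\bigsqcup\Lambda_i$ be a chain of $N$ two-cusped unknots going once round $S^1$. Consecutive unknots are clasped: their upper strands cross once and their lower strands cross once. Let $\sigma$ be a horizontal circle above the chain. Attach 2-handles to $W$ along $\Lambda$, and call the result $X$. Then $(X,\sigma)$ is the stopped cyclic plumbing of [R, §4.2.2]. We use the standard orientation data and the standard grading, in which $\sigma$ has Maslov class zero.

**Theorem** (cf. [R, Theorems 1.1.7 and 4.3.3]). *There is a triangulated equivalence*
$$D^\pi\mathcal W(X,\sigma)\simeq D^b(\Pi)$$
*taking the suitably graded cocores $C_i$ to the projective modules $\Pi e_i$.*

Here $\mathcal W$ is the partially wrapped Fukaya category of [GPS], and $D^b(\Pi)$ is the bounded derived category of finitely generated modules.

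The manifold $X$ is also the $A_n$ Milnor fibre with a fibre removed,
$$X_{\rm Mil}\smallsetminus D_m=\{xy+w^N=1,\ w\ne0\}.$$
We recall the covering argument used in [R]. For $N=1$, the diagram above presents $\mathbb C^2\smallsetminus\{xy=1\}$, by [CM] or [A+, Main Result (1)]. This space has fundamental group $\mathbb Z$, and both $X$ and $X_{\rm Mil}\smallsetminus D_m$ are its connected $N$-fold cover. Weinstein homotopies lift to finite covers. So the theorem includes both formulations in [R].

**Previous work.** Without the stop, one obtains the derived multiplicative preprojective algebra. This is due to Etgü and Lekili [EL], and Karabas and Lee [KL] gave a proof by gluing. With the stop, the only proof I know is Rydholm's. It has four parts:

1. Convex surface theory, Reeb dynamics and an energy estimate confine holomorphic discs to $J^1S^1$.
2. Two Legendrian surgery formulas reduce the problem to a Chekanov–Eliashberg algebra, which is computed by counting discs.
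3. A dg quotient argument eliminates the linking disc of $\sigma$.
4. Koszul duality proves formality.

As Rydholm points out after Theorem 1.1.7, his proof also assumes that two definitions of the partially wrapped category agree.

**What is new.** The proof below replaces parts 1–3 by linear algebra on a grid, and part 4 by a paragraph about words. It works with one definition of $\mathcal W$ throughout, so it is unconditional. Its Floer-theoretic inputs are general properties of $\mathcal W$ from [GPS], a paper that the original proof also needs, and the standard calculation for discs and annuli.

The strategy of enlarging a stop and then removing part of it comes from [GPS]. Grid presentations of Legendrian links are classical; see [OST]. The rules we find at cusps and crossings match those for sheaves in [STZ], which motivated the calculation but are not used in it. Step 6 is the familiar leading-word argument; compare [An].

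## 2. Standard tools

We work up to Morita equivalence. A *module* is a contravariant $A_\infty$-functor to complexes, and modules form a derived $\infty$-category. All our stops are finite sets or finite Legendrian graphs.

**(K) Künneth** [GPS, Theorem 1.5 and the subsection "Products of cocores and linking disks"]. Let $(Y,\mathfrak f)$ and $(Y',\mathfrak f')$ be stopped Liouville manifolds, and let $\mathfrak c,\mathfrak c'$ be the cores of $Y,Y'$. Taking products of Lagrangians is a fully faithful functor
$$\mathcal W(Y,\mathfrak f)\otimes\mathcal W(Y',\mathfrak f')\to
\mathcal W\big(Y\times Y',\ (\mathfrak f\times\mathfrak c')\cup(\mathfrak f\times\mathfrak f'\times\mathbb R)\cup(\mathfrak c\times\mathfrak f')\big).$$
The linking discs of the three parts of the stop are $D\times C'$, $D\times D'$ and $C\times D'$. Here $D,D'$ are linking discs and $C,C'$ are cocores, which for us are cotangent fibres.

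**(S) Stop removal** [GPS, Theorem 1.20]. Removing part of a stop takes the quotient by the linking discs of that part. Thus modules for the smaller stop are the modules for the larger stop that vanish on those discs.

**(H) Gluing** [GPS, Theorem 1.28]. Attaching 2-handles along a link $\Lambda$ disjoint from the stop makes $\mathcal W(X,\sigma)$ the homotopy pushout of
$$\mathcal W(W,\Lambda\cup\sigma)\longleftarrow\bigsqcup_i\mathcal W(T^*\Lambda_i)\longrightarrow\bigsqcup_i\mathcal W(T^*D^2).$$
Here $\mathcal W(T^*\Lambda_i)=k[t_i^{\pm1}]$ and $\mathcal W(T^*D^2)=k$. The fibre of $T^*\Lambda_i$ goes to the linking disc of $\Lambda_i$ on the left and to the cocore $C_i$ on the right.

An isotopy of Lagrangians avoiding the stop induces an isomorphism, compatibly with these functors and with stop removal. We take $t_i$ to be the automorphism given by sliding the fibre once round $\Lambda_i$.

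**(A) Surfaces** [HKK, §3]. Suppose disjoint arcs cut a stopped surface into discs, each containing one stop. Then the arcs generate $\mathcal W$. Their morphisms have a basis of identities and boundary chords avoiding the stops, composed by concatenation. If a disc lies between exactly two arcs, the linking disc of its stop is the cone of the chord joining them.

When describing an $\infty$-category of diagrams of complexes, we may freely add or forget any of the following, since each is a contractible choice:

- **(a)** a complex with a quasi-isomorphism to or from a given complex;
- **(b)** a map with a homotopy to a given map;
- **(c)** a homotopy pushout or fibre of given maps.

## 3. Proof

### Step 1. The grid

Give $\mathbb C=T^*\mathbb R_z$ the Liouville form $\eta\,dz-d(\eta f(z))$. Here $f=0$ on $[0,6]$, $0<f'\le\frac12$ elsewhere, and $f'=\frac12$ near infinity. This is a deformation of the standard form, and its core is $[0,6]$.

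Put $S^1=\mathbb R_\theta/3N\mathbb Z$. Then $W$ contains $T^*(S^1\times(0,6))$ with its canonical form. The covectors at infinity with positive $dz$-component form the chart in which we draw fronts.

Stop $\mathbb C$ at the covector $dz$ over $z=1,\dots,5$. Stop $T^*S^1$ at one covector over each integer: $d\theta$ over the multiples of $3$, and $-d\theta$ over the others.

The product stop $\Gamma$ is a Legendrian graph lying over a square grid. It consists of the conormal lifts of the co-oriented grid lines and, over each vertex, the quarter circle joining the two covectors. Call the band $r<z<r+1$ *row $r$*.

By (A), the fibres between consecutive stops generate the category of each factor. Their morphisms lie in degree zero. For $T^*S^1$ they form the path algebra of the circular quiver $Q$ with pattern $(\leftarrow\leftarrow\rightarrow)^N$. For $\mathbb C$ they form the path algebra of the linear quiver $A_4$; the fibres in rows $0$ and $5$ are zero objects. We draw arrows in the direction in which they act on modules, which is the direction of the co-orientation.

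By (K), the fibres over the cells of the grid have endomorphism algebra $kQ\otimes kA_4$. It is formal because it lies in degree zero. Also by (K), these fibres generate all the linking discs of $\Gamma$. Since $W$ is subcritical, $\mathcal W(W)=0$, so by (S) they split-generate $\mathcal W(W,\Gamma)$.

A module over $\mathcal W(W,\Gamma)$ is therefore a *grid diagram*. It consists of:

- a complex for each cell, zero in rows $0$ and $5$;
- a map across each edge;
- a homotopy making the square around each vertex commute.

Up to shift, its value on the linking disc of an edge is the cone of the map across that edge. Its value on the linking disc of a quarter circle is the total complex of the square.

### Step 2. The link as a subgraph

Consider the polygons
$$P_i=\big([3i-2,3i]\times[2,4]\big)\cup\big([3i,3i+2]\times[1,3]\big),$$
drawn below. The labels will be used in Step 3.

```
z=5  ─────────────────────────────────────────  σ

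z=4      ┌───────┐   ┌───────┐   ┌───────┐
         │       │ T │ V'  V'│ T │       │
z=3  ────┼───┐   └───┼───┐   └───┼───┐   └────
         │   │     V │ U │ V'  V'│   │
z=2      └───┼───┐   └───┼───┐   └───┼───┐
             │   │ V   V │ 0 │ V'    │   │
z=1  ────────┘   └───────┘   └───────┘   └────
               θ=3i        θ=3i+3
```

The lifted edges of $P_i$, joined by the quarter circles at its corners, form a piecewise smooth Legendrian knot in $\Gamma$.

Tilt the vertical lines slightly so that their co-orientations have positive $dz$-component. Then $\partial P_i$ becomes the union of two graphs, joining the corners that were at $(3i-2,2)$ and $(3i+2,3)$. Rounding makes these two corners cusps and makes the others smooth. At the overlap of $P_i$ and $P_{i+1}$, the upper strands cross at $(3i+1,3)$ and the lower strands cross at $(3i+2,2)$. So these knots form $\Lambda$, and we take $\sigma$ to be the lift of $z=5$.

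Tilting and rounding deform the ribbon of the link through Liouville hypersurfaces. They therefore preserve the stopped category [GPS, §1.1], and we may regard $\Lambda\cup\sigma$ as a subset of $\Gamma$.

By (S), a module over $\mathcal W(W,\Lambda\cup\sigma)$ is a grid diagram satisfying two conditions:

1. The map across every edge not drawn is a quasi-isomorphism.
2. The square around every vertex that is not a corner of a polygon is a homotopy pushout.

Away from the crossings, condition 2 follows from condition 1, since two parallel sides of the square are quasi-isomorphisms.

### Step 3. One clasp

Call the four columns $3i<\theta<3i+4$ *block $i$*. Its last column is the first column of block $i+1$. In rows $1$ to $4$, a diagram on one block satisfying conditions 1 and 2 has the following form. Equality signs stand for the quasi-isomorphisms of condition 1.
$$
\begin{array}{ccccccc}
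T&=&T&=&T&=&T\\
\|&&\uparrow&&\uparrow&&\|\\
T&\leftarrow&V'&=&V'&\rightarrow&T\\
\uparrow&&\ \uparrow{\scriptstyle p'}&&\|&&\uparrow\\
V&\xleftarrow{\ p\ }&U&\xleftarrow{\ j'\ }&V'&=&V'\\
\|&&\ \uparrow{\scriptstyle j}&&\uparrow&&\|\\
V&=&V&\leftarrow&0&\rightarrow&V'
\end{array}
$$
By (a) and (c), the first column is equivalent to the arrow $\iota:K\to V$, where $K=\operatorname{fib}(V\to T)$. Likewise the last column is equivalent to $\iota':K'\to V'$, where $K'=\operatorname{fib}(V'\to T)$.

**Lemma 1.** *Such diagrams are equivalent to arbitrary pairs of chain maps $a:V\to V'$ and $b:V'\to V$. There are natural quasi-isomorphisms $r:V\to K$ and $\ell:V'\to K'$ with*
$$\iota r=1-ba,\qquad \iota'\ell=1-ab.$$

*Proof.* The top row and last column carry no further data. Each of their complexes is added by (a), and each of their five other maps is added, with one square, by (b).

Four squares remain. The lower right one says that $(j,j'):V\oplus V'\to U$ is a quasi-isomorphism, so we take $U=V\oplus V'$. The lower left and upper right squares are homotopies $pj\simeq1$ and $p'j'\simeq1$. By (b), we may therefore take
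$$\begin{pmatrix}p\\p'\end{pmatrix}=\begin{pmatrix}1&b\\a&1\end{pmatrix}$$
with $a$ and $b$ arbitrary. The upper left square says that $T$ is the pushout of $p$ and $p'$, so it carries no data by (c). This proves the first claim.

Parallel maps in a pushout square have the same fibre. Hence $K=\operatorname{fib}(p')$, and $\iota$ is induced by $p$. The map $p'$ is surjective, and $r(v)=(v,-av)$ identifies $V$ with its kernel. Thus $\iota r=1-ba$. Symmetrically, $\ell(v')=(-bv',v')$ gives $\iota'\ell=1-ab$. ∎

### Step 4. The whole chain

Glue the blocks along their common columns. By Lemma 1, a module over $\mathcal W(W,\Lambda\cup\sigma)$ consists of the following data for each $i$:

- a complex $V_i$ and maps $a_i:V_i\to V_{i+1}$, $b_i:V_{i+1}\to V_i$;
- an arrow $\iota_i:K_i\to V_i$ and quasi-isomorphisms $r_i,\ell_i:V_i\to K_i$;
- homotopies $\iota_ir_i\simeq1-b_ia_i$ and $\iota_i\ell_i\simeq1-a_{i-1}b_{i-1}$.

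Use (a) to forget $K_i$ and $r_i$. Use (b) to forget $\iota_i$ and the first homotopy. Besides $V_i,a_i,b_i$, there remain $\tau_i=r_i^{-1}\ell_i$ and one homotopy $\zeta_i$.

These data are exactly a left module over the following dg algebra $\mathcal A$. Start with $\prod_ik[\tau_i^{\pm1}]$, freely adjoin closed arrows $a_i,b_i$ of degree $0$ and loops $\zeta_i$ of degree $-1$, and put
$$d\zeta_i=(1-a_{i-1}b_{i-1})-(1-b_ia_i)\tau_i.\tag{1}$$

Let $D_i^-$ and $D_i^+$ be the linking discs of $\Lambda_i$ at $(3i+\frac12,1)$ and $(3i+\frac12,3)$. Grade them so that a module takes the values $V_i$ and $K_i$ on them.

**Lemma 2.** *Up to homotopy, the monodromy $t_i$ of $D_i^-$ is a nonzero scalar multiple of $\tau_i^{\pm1}$.*

*Proof.* Let $\Gamma_i$ be the stop that equals $\Lambda\cup\sigma$ over the open block $i$ and equals $\Gamma$ elsewhere.

No arrow of $Q$ leaves the block. So the fibres over the block span a full subcategory of $\mathcal W(W,\Gamma)$ whose modules are the grid diagrams on the block. These fibres generate the linking discs of $\Gamma\smallsetminus\Gamma_i$. A full inclusion stays full and faithful after taking the quotient by objects of the subcategory. By (S) and Lemma 1, the block therefore generates a full subcategory of $\mathcal W(W,\Gamma_i)$ equivalent to the path algebra of $\bullet\rightleftarrows\bullet$.

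In this subcategory $H^*\operatorname{End}(D_i^-)=k[ba]$. This ring lies in degree zero and its only units are scalars. So any two isomorphisms between $D_i^-$ and $D_i^+$ are proportional.

By Yoneda, $r_i$ is one such isomorphism. Another is given by sliding $D_i^-$ round the right-hand part of $\Lambda_i$, which lies in the block. The two are therefore proportional, and remain so in $\mathcal W(W,\Lambda\cup\sigma)$.

The same argument in block $i-1$ shows that sliding round the left-hand part of $\Lambda_i$ is proportional to $\ell_i$. Going out by one part and back by the other proves the lemma. ∎

### Step 5. The handles

By (H) and Lemma 2, attaching the handles sets each $\tau_i$ equal to some scalar $q_i\in k^\times$. Since $\mathcal A$ is semi-free over $\prod_ik[\tau_i^{\pm1}]$, the homotopy pushout is computed by substituting $\tau_i=q_i$ in (1). The complex $V_i$ is now the value of a module on the cocore $C_i$.

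We can determine $q_i$ without tracking any signs. The knot $\Lambda_i$ is a standard unknot, so it bounds a Lagrangian disc in $W$. With the core of its handle, this disc forms a Lagrangian sphere. The sphere is exact, gradable and spin, so it is an object of $\mathcal W(X,\sigma)$.

It meets $C_i$ once transversely and misses the other cocores. Its Yoneda module thus has $H^*(V_i)\ne0$ and $H^*(V_j)=0$ for $j\ne i$. Since $N\ge2$, both $b_ia_i$ and $a_{i-1}b_{i-1}$ factor through another vertex, so they act by zero on $H^*(V_i)$. Then (1) gives $1-q_i=0$.

Hence $\mathcal W(X,\sigma)$ has the same modules as the dg path algebra $G$ on $a_i,b_i,\zeta_i$ with
$$d\zeta_i=b_ia_i-a_{i-1}b_{i-1}.$$
Under this equivalence $C_i$ corresponds to $Ge_i$.

### Step 6. From $G$ to $\Pi$

Clearly $H^0(G)=\Pi$. We show that $G$ has no other cohomology.

A path with a given starting vertex is just a word in $a,b,\zeta$. So, as a complex, $G$ is the sum of $N$ copies of $k\langle a,b,\zeta\rangle$ with $d\zeta=ba-ab$.

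For a word $w$, let $\bar w$ be obtained by replacing each $\zeta$ by $ba$. Filter the complex by the number of pairs of letters in $\bar w$ consisting of a $b$ to the left of an $a$. The associated graded differential is $\zeta\mapsto ba$, and it preserves $\bar w$.

Occurrences of $ba$ in a word cannot overlap. So if $\bar w$ has $m$ of them, the corresponding summand is $(k\xrightarrow{1}k)^{\otimes m}$. This is acyclic for $m>0$, and lies in degree zero for $m=0$. The filtration is bounded below and exhaustive, so $G\to\Pi$ is a quasi-isomorphism.

Passing to compact modules gives $D^\pi\mathcal W(X,\sigma)\simeq\operatorname{Perf}\Pi$, with $C_i\mapsto\Pi e_i$.

Finally, a $\Pi$-module is a $\mathbb Z/N$-graded $k[a,b]$-module, with $a$ and $b$ of weights $1$ and $-1$. So $\Pi$ is Noetherian, and the Koszul complex gives every module a projective resolution of length at most two. Hence $\operatorname{Perf}\Pi=D^b(\Pi)$, which proves the theorem. ∎

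**Remark.** Up to shift, the value of a module on the linking disc of $\sigma$ is $T\simeq\operatorname{cone}(1-b_ia_i)$. Removing $\sigma$ therefore inverts the central element $1-\sum_i b_ia_i$ of $\Pi$. This gives the multiplicative preprojective algebra, in agreement with [EL].
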